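\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tC}{\tilde{C}}

\begin{document}

\title[Harmonic Frobenius structures on the big phase space]{Harmonic Frobenius structures and the $tt^{*}$-equations on the big phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}

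\maketitle

{\bf Abstract:} David and Strachan lifted solutions of the $tt^{*}$-equations from the small phase space to the big phase space, using a Higgs field which vanishes in all but finitely many directions. We prove a lifting theorem for a non-degenerate Higgs field, given by a commutative and associative multiplication whose unit is the string vector field. The earlier lift is a degenerate limit of ours.

We also show that the big phase space of a harmonic Frobenius manifold is itself a harmonic Frobenius manifold, and we prove a converse to the lifting: all solutions are reconstructed from their restrictions to the small phase space extended by the dilaton coupling, and all CV-structures from their restrictions to the small phase space alone.

\tableofcontents

\section{Introduction}

The big phase space $M^{\infty}$ of a topological field theory has a coordinate $t^{\alpha}_{n}$ for each primary field $\gamma_{\alpha}$, $1\leq\alpha\leq N$, and each descendant level $n\geq 0$. The descendant couplings vanish on the small phase space $M$, which is a Frobenius manifold, with multiplication $\bullet$, Higgs field $C_{X}=X\bullet$, unit $e=\gamma_{1}$, metric $\eta$ and Euler field $E$. David and Strachan \cite[Theorem 1]{DS} proved that a solution $h$ of the $tt^{*}$-equations
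\begin{equation}\label{tt}
\partial^{D}C=0,\qquad {}^{D}\!R+[C,C^{\dagger}]=0
\end{equation}
on $M$ lifts to a solution $(\hat h,\hat C)$ on $M^{\infty}$.

Their solution is a direct sum of copies of the pull-back of $(h,C)$ by the Dijkgraaf--Witten map $u:M^{\infty}\to M$. The map $W\mapsto\hat C_{W}$ therefore has rank $N$, the associated multiplication is not commutative, and the curvature vanishes along the fibres of $u$. One obtains a $tt^{*}$-bundle over $M^{\infty}$, but not the $tt^{*}$-geometry of a Frobenius manifold. The last section of \cite{DS} leaves open the homogeneity properties of the lifted objects, and whether all solutions on $M^{\infty}$ come from $M$.

The purpose of this paper is to remove the degeneracy and to treat these two questions. Let $u(x)$ be obtained from $u$ by adding $x$ to the puncture coupling $t^{1}_{0}$. The rule
\[
(W\star W')\big(u(x)\big)=W\big(u(x)\big)\bullet W'\big(u(x)\big)
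\]
defines a commutative, associative multiplication of vector fields on $M^{\infty}$, whose unit is the string vector field $\cS$. It is the only translation invariant extension of the quantum product (Theorem \ref{thm-product}). Its Higgs field $\tC_{W}=W\star$ is injective in $W$. We write $\cD$ and $\chi$ for the dilaton and Euler fields of $M^{\infty}$.

\begin{thm}\label{main1}
Let $h$ be a pseudo-Hermitian metric on $M$ which satisfies \eqref{tt}. Then $h$ has a natural lift $\tilde h$ which satisfies the $tt^{*}$-equations on $M^{\infty}$ for the Higgs field $\tC$. It coincides with $\hat h$ at the points of $M$, so it is positive definite if $h$ is. If $\Lie_{e}h=0$ then $\Lie_{\cS}\tilde h=0$, and if $\Lie_{E-\bar E}h=0$ then $\Lie_{\chi-\bar\chi}\tilde h=0$.
\end{thm}

\noindent The lift belongs to a one-parameter family which degenerates to $(\hat h,\hat C)$, see Remark \ref{limit}. A second choice of lift carries the whole of the structure of $M$.

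\begin{thm}\label{main2}
Let $\mu$ be a positive measure on $\mathbb{R}$ with finite moments and infinite support. Then $M^{\infty}$ is a Frobenius manifold, with multiplication $\star$, unit $\cS$, Euler field $\cE=\chi+\cD$ and flat metric
\[
\tilde\eta(W,W')=\int\eta\big(W(u(x)),W'(u(x))\big)\,d\mu(x).
\]
If $M$ is a harmonic Frobenius manifold then so is $M^{\infty}$, and its Hermitian metric is positive definite if that of $M$ is.
\end{thm}

To state the converse, let $M^{+}\subset M^{\infty}$ be the submanifold of dimension $N+1$ on which all descendant couplings other than the dilaton coupling $t^{1}_{1}$ vanish. A solution over $M^{+}$ or $M$ will mean a solution on the restriction of the bundle $T^{1,0}M^{\infty}$.

\begin{thm}\label{main3}
Consider the $tt^{*}$-equations for the Higgs field $\tC$.

i) Every solution over $M^{+}$ extends to $M^{\infty}$. Two solutions $\tilde h$, $\tilde h'$ on $M^{\infty}$ agree over $M^{+}$ if and only if $\tilde h'=\tilde h(f\star\cdot\,,f\star\cdot)$ for a holomorphic vector field $f$ which equals $\cS$ along $M^{+}$.

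ii) For solutions given by a real structure compatible with $\tilde\eta$, restriction from $M^{\infty}$ to $M^{+}$ is a bijection.

iii) For CV-structures with holomorphic metric $\tilde\eta$ and $\cU=\cE\star$, restriction from $M^{\infty}$ to $M$ is a bijection.
\end{thm}

\noindent Part ii) fails if $M^{+}$ is replaced by $M$, and not every solution is a lift (Example \ref{gravity}). No semisimplicity is assumed anywhere.

Like the descendant potential, the objects in these theorems are power series in the descendant couplings, and positivity refers to their values on $M$. The class of infinite matrices allowed as metrics is given in Definition \ref{def-metric}; it imposes no restriction in parts ii) and iii) of Theorem \ref{main3}. When $\mu$ has compact support, the solution of Theorem \ref{main2} is realized by actual functions (Remark \ref{conv}).

\subsection{Background}

The $tt^{*}$-equations are due to Cecotti and Vafa \cite{CV}, and their zero-curvature form was studied by Dubrovin \cite{Du1}. CV-structures were defined by Hertling \cite{He} and harmonic Frobenius manifolds by Sabbah \cite{Sa}. On the big phase space, Liu \cite{Liu1,Liu2} studied the quantum product $\circ$, which has no unit, and a second product, which has a unit but does not give an $F$-manifold (see \cite{DS}). Infinite-dimensional Frobenius manifolds of a different origin were found in \cite{CDM}.

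We use three ideas from earlier work. The first is that $M^{\infty}$ is the space of jets of curves in $M$. This is implicit in Dubrovin's work \cite{Du2} and was developed by Getzler \cite{Ge}; Lemmas \ref{coord} and \ref{frame} are versions of his results. Multiplying jets pointwise and taking a trace is analogous to the construction of Strachan and Zuo \cite{SZ}, who tensor a Frobenius manifold with a finite-dimensional Frobenius algebra.

The second is the recovery of pluriharmonic maps from holomorphic data by a loop group factorization \cite{DPW,DE}. Our data are holomorphic limits, in the spirit of \cite{BCOV} (see also \cite{FW}), taken in the descendant variables only.

The third is the unfolding theorem of Hertling and Manin \cite[Theorem 2.5]{HM} for meromorphic connections of finite rank whose Higgs field satisfies a generation condition; a formal version is in \cite{HLYZZ}. Theorem \ref{main3} is an analogue for Hermitian metrics of infinite rank, in which the unfolded Higgs field is prescribed in advance.

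\subsection{Structure of Paper}

Section \ref{prelim} collects definitions and known identities. In Section \ref{higgs} we construct the multiplication $\star$ and compare it with $\circ$ and $\hat C$. In Section \ref{metric} we solve a characteristic initial value problem for the $tt^{*}$-equations and deduce Theorem \ref{main1}. Theorem \ref{main2} is proved in Section \ref{harmonic} and Theorem \ref{main3} in Section \ref{all}. Section \ref{discussion} returns to the Higgs field $\hat C$ and says what remains open.

\section{Preliminary material}\label{prelim}

\subsection{The geometry of the big phase space}

Let $H$ be the span of $\gamma_{1},\ldots,\gamma_{N}$, and let $M$ be a domain in $H$ with flat coordinates $t_{0}^{\alpha}$. The genus zero potential $\mathcal F_{0}$ is a power series in the variables $t_{+}=(t^{\alpha}_{n})_{n\geq1}$ with coefficients holomorphic on $M$. It satisfies the string equation and the topological recursion relation, and its restriction $F$ to $M$ is the prepotential of $\bullet$. Whenever Euler fields occur we also assume the dilaton and quasi-homogeneity equations (see \cite{Liu1,DS}).

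Give $t_{n}^{\alpha}$ and $\bar t_{n}^{\alpha}$ weight $n$. The ring of functions on $M^{\infty}$ is $\cR=C^{\infty}(M)[[t_{+},\bar t_{+}]]$. The module $\cT$ of vector fields of type $(1,0)$ consists of the sums $\sum f_{n,\alpha}\tau_{n,\alpha}$, where $\tau_{n,\alpha}=\partial/\partial t_{n}^{\alpha}$ and the lowest weight occurring in $f_{n,\alpha}\in\cR$ tends to infinity with $n$. All maps are continuous for the weight filtration. We identify $\gamma_{\alpha}$ with $\tau_{0,\alpha}$, and so $H$-valued functions with primary vector fields. Repeated Greek indices are summed.

Put $P=\tau_{0,1}$ and $\tilde t_{n}^{\alpha}=t_{n}^{\alpha}-\delta_{n,1}\delta_{\alpha,1}$. The string, dilaton and Euler fields are
\begin{gather*}
\cS=-\sum_{n\geq1}\tilde t^{\alpha}_{n}\tau_{n-1,\alpha},\qquad
\cD=-\sum_{n\geq0}\tilde t^{\alpha}_{n}\tau_{n,\alpha},\\
\chi=-\sum_{n\geq0}(n+q_{\alpha}-1)\tilde t^{\alpha}_{n}\tau_{n,\alpha}-\sum_{n\geq1}\rho_{\alpha}^{\beta}\tilde t^{\alpha}_{n}\tau_{n-1,\beta},
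\end{gather*}
where $q_{\alpha}$ is the complex degree of $\gamma_{\alpha}$ and $\rho$ is multiplication by the first Chern class. We have $E=\chi|_{M}$ and $\Lie_{E}\eta=(2-d)\eta$ with $d$ real. The constant endomorphism $\Lambda=\nabla E$ fixes $e$. Double brackets denote derivatives of $\mathcal F_{0}$, and
\[
W\circ W'=\langle\langle WW'\gamma^{\sigma}\rangle\rangle\gamma_{\sigma},\quad
T(W)=\tau_{+}W-\cS\circ\tau_{+}W,\quad
u=\langle\langle P\gamma^{\sigma}\rangle\rangle\gamma_{\sigma},
\]
where $\tau_{+}$ is the $\cR$-linear map sending $\tau_{n,\alpha}$ to $\tau_{n+1,\alpha}$.

\begin{lem}\label{known}
i) $u|_{M}=t_{0}$, $\cS(u)=e$ and $W(u)=W\circ P$.

ii) $W\circ\gamma=W(u)\bullet\gamma$ for $\gamma$ primary, with $\bullet$ evaluated at $u$.

iii) The product $\circ$ is commutative and associative, $T(W)\circ W'=0$, and $[T^{n}(\gamma_{\alpha}),\gamma_{\beta}]=T^{n-1}(\gamma_{\alpha}\circ\gamma_{\beta})$ for $n\geq1$.

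iv) $\cD(u)=0$, $\chi(u)=E(u)$, $[P,\cD]=-P$ and $[P,\chi]=P$.
\end{lem}

These facts are standard. Parts i) and iv) follow from the definitions and from differentiating the string, dilaton and quasi-homogeneity equations. Part ii) is the derivative of the constitutive relation $\langle\langle\gamma_{\alpha}\gamma_{\beta}\rangle\rangle=(\partial_{\alpha}\partial_{\beta}F)(u)$ of \cite{DW}, and iii) is due to Liu \cite{Liu1,Liu2}. In this notation the lifts of \cite{DS} are
\begin{equation}\label{DSlift}
\hat h(T^{m}\gamma_{\alpha},T^{n}\gamma_{\beta})=\delta_{mn}h_{\alpha\beta}(u),\qquad
\hat C_{W}(T^{n}\gamma_{\beta})=T^{n}\big(W(u)\bullet\gamma_{\beta}\big).
\end{equation}

\subsection{Frobenius manifolds and $tt^{*}$-geometry}\label{ttprelim}

Consider a holomorphic Higgs bundle with a holomorphic frame. Write a pseudo-Hermitian metric as $h(a,a')=(a')^{*}Ga$, where $*$ is the conjugate transpose. The Chern connection $D$ has connection form $\Gamma=G^{-1}\partial G$, and the adjoint of $Y$ is $Y^{\dagger}=G^{-1}Y^{*}G$. The connection form
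\[
\Omega_{G}=\Gamma+z^{-1}C+zC^{\dagger}
\]
has curvature $z^{-1}\partial^{D}C+({}^{D}\!R+[C,C^{\dagger}])+z\bar\partial C^{\dagger}$, and the last coefficient is the adjoint of the first. Thus $G$ solves \eqref{tt} if and only if $\Omega_{G}$ is flat.

Suppose that the frame is orthonormal for a holomorphic metric $\eta$ and that $C^{T}=C$. Then $h=\eta(\cdot,k\cdot)$ with $k(a)=G^{T}\bar a$, and $k$ is an involution if and only if $G^{T}G=1$. In this case we call the solution \emph{real}. Then $\Gamma$ is skew-symmetric, so $D\eta=0$. On $M$ we always use a constant $\eta$-orthonormal frame, and write $h$ also for the matrix of $h$.

\begin{defn}\label{def-cv}
1) Let $\cU$ be a holomorphic symmetric endomorphism commuting with $C$. A \underline{CV-structure} is a real solution together with a skew-symmetric, $h$-self-adjoint endomorphism $\cQ$ such that
\begin{equation}\label{cv}
D_{X}\cU+[C_{X},\cQ]-C_{X}=0,\qquad D_{X}\cQ-[C_{X},\cU^{\dagger}]=0
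\end{equation}
for all $X$ of type $(1,0)$.

2) A \underline{harmonic Frobenius manifold} is a Frobenius manifold with a real solution $h$ on its tangent bundle and a symmetric endomorphism $A$ such that
\[
D^{1,0}A=C,\qquad D^{1,0}=\nabla-[A^{\dagger},C],
\]
and $\nabla E-[A^{\dagger},C_{E}]$ is $h$-self-adjoint.
\end{defn}

These are the definitions of \cite{He,Sa}, where the Higgs field is $-C$ and the potential is $-A$.

\section{The lifted Higgs field}\label{higgs}

\subsection{Coordinates on the big phase space}

The vector field $\cN=P-\cS=\sum_{n\geq0}t^{\alpha}_{n+1}\tau_{n,\alpha}$ commutes with $P$ and $\cS$ and raises weights by one. Define
\[
v_{k}=\cN^{k}(u),\qquad v(x)=\sum_{k\geq0}v_{k}\frac{x^{k}}{k!},\qquad W_{x}=W\big(v(x)\big)\quad(W\in\cT).
\]
Since $\cS(u)=e$, we have $v_{k}=P^{k}(u)-\delta_{k,1}e$. So $v(x)=u(x)-xe$ and $W_{x}=W(u(x))$. We write $v_{+}=(v_{k}^{\alpha})_{k\geq1}$, and call these the descendant coordinates.

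\begin{lem}\label{coord}
i) The $v_{k}^{\alpha}$ are coordinates: $\cR=C^{\infty}(M)[[v_{+},\bar v_{+}]]$, with $v_{0}$ as the coordinate on $M$. The map $W\mapsto W_{x}$ is an isomorphism
\[
\cT\longrightarrow\big(C^{\infty}(M)\otimes H[x]\big)[[v_{+},\bar v_{+}]].
\]

ii) We have $\cS_{x}=e$, $P_{x}=v'(x)+e$, and
\begin{equation}\label{euler}
\cD_{x}=xv'(x)+xe,\quad \chi_{x}=E(v(x))-xv'(x),\quad \cE_{x}=E(v(x))+xe.
\end{equation}

iii) $M^{+}$ is defined by the vanishing of all descendant coordinates except $y:=v_{1}^{1}$. On it, $y=t_{1}^{1}/(1-t^{1}_{1})$.
\end{lem}

\begin{proof}
The series $u-t_{0}$ has weight at least one, so $v_{k}-t_{k}$ has weight at least $k+1$. The substitution $t_{k}\mapsto v_{k}$, defined by Taylor expansion in $v_{0}-t_{0}$, is therefore the identity on the associated graded ring. Hence it is an automorphism of $\cR$. The function $\tau_{n,\alpha}(v_{k})$ has weight at least $k-n$, so $W_{x}$ lies in the stated module. On $M$, $(\tau_{n,\alpha})_{x}$ is $\gamma_{\alpha}x^{n}/n!$ plus a polynomial of lower degree. So the map is bijective modulo positive weights, and is bijective by completeness.

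The first two formulae of ii) follow from $\cS(v_{k})=\cN^{k}(e)$ and $\cN(v_{k})=v_{k+1}$. Lemma \ref{known} iv) gives $\cD(P^{k}u)=kP^{k}u$ and $\chi(P^{k}u)=(\Lambda-k)P^{k}u$ for $k\geq1$. Together with $\Lambda e=e$ this gives \eqref{euler}.

On $M^{+}$ the field $\cN$ is tangent and equals $t_{1}^{1}P$. Hence $P(u)=e+t_{1}^{1}P(u)$ there, so $v_{1}=t_{1}^{1}e/(1-t_{1}^{1})$ and $v_{k}=0$ for $k\geq2$. The closed ideal generated by the descendant coordinates other than $y$ is thus contained in the ideal of $M^{+}$. The two have the same associated graded ideal, so they are equal.
\end{proof}

From now on we identify $W$ with $W_{x}$. Thus $\partial/\partial v_{k}^{\alpha}=\gamma_{\alpha}x^{k}/k!$, and the restriction of $T^{1,0}M^{\infty}$ to $M$ is $T^{1,0}M\otimes\C[x]$.

\begin{lem}\label{frame}
Let $\xi=P(u)$, and take powers with respect to $\bullet$ at $u$. For $\gamma\in H$,
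\[
(T^{n}\gamma)_{x}=\frac{x^{n}}{n!}\,\xi^{n+1}\bullet\gamma+O(x^{n+1}),\qquad (T^{n}\gamma)_{x}\big|_{M}=\frac{x^{n}}{n!}\,\gamma .
\]
In particular $\im T^{n}=x^{n}\cT$.
\end{lem}

\begin{proof}
By Lemma \ref{known}, $\gamma(u)=\xi\bullet\gamma$, and for $n\geq1$ we have $(T^{n}\gamma)(u)=0$ and
\[
(T^{n}\gamma)(P^{k+1}u)=P\big((T^{n}\gamma)(P^{k}u)\big)+T^{n-1}(\xi\bullet\gamma)(P^{k}u).
\]
For $n=0$ the same identity holds without the last term. Both formulae follow by induction on $k$; for the second, use that $P$ is tangent to $M$ and $\xi|_{M}=e$. By the second formula the $T^{n}\gamma_{\alpha}$ are a topological basis of $\cT$. The first then gives the last claim, since $\xi$ is invertible.
\end{proof}

\subsection{The multiplication}

\begin{defn}
The product $\star$ is given by $(W\star W')_{x}=W_{x}\bullet W'_{x}$, with the structure constants of $\bullet$ evaluated at $v(x)$ by Taylor expansion about $v_{0}$. We put $\tC_{W}=W\star$.
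\end{defn}

Each monomial in $v_{+}$ occurs in this expansion with a coefficient polynomial in $x$, so $W\star W'\in\cT$. The structure constants do not depend on $t_{0}^{1}$, so one may equally evaluate them at $u(x)$. Writing $\tC_{\alpha}=C_{\alpha}(v(x))$ for the Higgs field in the direction of $v_{0}^{\alpha}$, we have
\begin{equation}\label{generate}
\tC_{y}=x,\qquad \tC_{\partial/\partial v_{k}^{\alpha}}=\frac{1}{k!}\,\tC_{y}^{\,k}\,\tC_{\alpha},\qquad d\tC=0,
\end{equation}
where $\tC=C_{\alpha}(v(x))\,dv^{\alpha}(x)$ is regarded as a matrix of $1$-forms. The last identity follows from $dC=0$.

\begin{thm}\label{thm-product}
i) The product $\star$ is commutative and associative with unit $\cS$. Moreover $\Lie_{\cD}(\star)=0$ and $\Lie_{\chi}(\star)=\Lie_{\cE}(\star)=\star$.

ii) It is the only $\cR$-bilinear product on $\cT$ which is invariant under $P$ and satisfies $W\star W'\equiv W\circ W'$ modulo $\im T$.

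iii) The submodules $\im T^{n}$ are ideals, and $\tC$ induces $\hat C$ on the associated graded module.
\end{thm}

\begin{proof}
The algebraic properties in i) hold pointwise in $x$. By \eqref{euler}, $[\cD,W]_{x}=(\cD-x\partial_{x})W_{x}$. The derivation $\cD-x\partial_{x}$ annihilates the structure constants at $v(x)$, so $\Lie_{\cD}(\star)=0$. Next, $[\cE,W]_{x}=\cE(W_{x})-\Lambda W_{x}$, and $\cE$ acts on the structure constants as $E$ does. So $\Lie_{E}(\bullet)=\bullet$ gives $\Lie_{\cE}(\star)=\star$.

Similarly $[P,W]_{x}=(P-\partial_{x})W_{x}$, and $P-\partial_{x}$ annihilates the structure constants, so $\star$ is $P$-invariant. By Lemma \ref{known},
\[
(W\circ W')(u)=W\circ(W'\circ P)=W(u)\bullet W'(u)=(W\star W')(u).
\]
Since $\ker du=x\cT=\im T$, the congruence follows. If $\Delta$ is the difference of two products with these properties, then $du\circ\Delta=0$. Applying $\Lie_{P}$ repeatedly gives $dv_{k}\circ\Delta=0$ for all $k$, so $\Delta=0$.

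Finally, Lemma \ref{frame} shows that $W\star T^{n}\gamma$ and $T^{n}(W(u)\bullet\gamma)$ agree modulo $x^{n+1}$. This proves iii).
\end{proof}

\section{The lifted pseudo-Hermitian metric}\label{metric}

\subsection{Metrics on the big phase space}

Call a positive definite Hermitian form $b$ on $\C[x]$ \emph{admissible} if multiplication by $x$ has an adjoint on $\C[x]$. The main examples are the form $b_{0}$ for which the $x^{n}/n!$ are orthonormal, and the form $b_{\mu}(p,q)=\int p\bar q\,d\mu$. Fix an admissible $b$ and let $p_{0},p_{1},\ldots$ be its orthonormal polynomials, with positive leading coefficients. Tensoring them with our basis of $H$ gives a holomorphic frame of $\cT$, in which all matrices will be written.

Let $\cB$ be the algebra of infinite matrices over $C^{\infty}(M)$ with finitely many non-zero entries in each row and in each column. It is stable under differentiation, transposition and conjugation. It contains $x$, so the components of $\tC$ lie in $\cB[[v_{+}]]$. For a set $\Sigma$ of descendant coordinates, let $M_{\Sigma}$ be the submanifold where the others vanish.

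\begin{defn}\label{def-metric}
A \underline{metric} over $M_{\Sigma}$ is an invertible Hermitian element $G\in\cB[[v_{\Sigma},\bar v_{\Sigma}]]$. It is a \underline{solution} if $\Omega_{G}$, formed with the pull-back of $\tC$ to $M_{\Sigma}$, is flat.
\end{defn}

If $b=b_{\mu}$, then $x$ is a real symmetric matrix, the frame is $\tilde\eta$-orthonormal, and $\tC^{T}=\tC$. Real solutions always refer to this case. Any real structure $\tilde k$ on $\cT$ for which $\tilde\eta(\cdot,\tilde k\cdot)$ is Hermitian gives a metric in the sense above. Indeed, the coefficients of its matrix $G^{T}$ have finite columns because $\tilde k$ preserves $\cT$, they have finite rows because $G$ is Hermitian, and $G^{-1}=G^{T}$.

\subsection{Characteristic data}

Setting $\bar v_{\Sigma}=0$ in a solution $G$ gives a matrix $g$, which is still a smooth function of $v_{0}$. The pull-back of $\tC^{*}$ to $\{\bar v_{\Sigma}=0\}$ is $C^{*}=C_{\alpha}(v_{0})^{*}d\bar v_{0}^{\alpha}$. This suggests the following definition.

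\begin{defn}
A \underline{characteristic datum} over $M_{\Sigma}$ is an invertible element $g\in\cB[[v_{\Sigma}]]$ such that $g|_{M}$ is Hermitian and
\[
\Omega_{g}=g^{-1}\partial g+z^{-1}\tC+z\,g^{-1}C^{*}g
\]
is flat, as a form in the variables $v_{0},\bar v_{0},v_{\Sigma}$.
\end{defn}

\begin{thm}\label{goursat}
The map $G\mapsto g=G|_{\bar v_{\Sigma}=0}$ is a bijection from solutions to characteristic data over $M_{\Sigma}$. For $b=b_{\mu}$, the solution is real if and only if $g^{T}g=1$.
\end{thm}

\begin{proof}
\emph{Injectivity.} By Hermitian symmetry, $g$ determines the coefficients of $G$ at all monomials in $v_{\Sigma}$ alone or in $\bar v_{\Sigma}$ alone. For $i,j\in\Sigma$ the second equation \eqref{tt} reads
\[
\partial_{i}\bar\partial_{j}G=(\bar\partial_{j}G)G^{-1}(\partial_{i}G)+G\,[\tC_{i},G^{-1}\tC_{j}^{*}G].
\]
It determines the coefficients of the mixed monomials of degree $m$ from those of lower degree.

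\emph{Surjectivity.} We work in $\cB[z,z^{-1}][[v_{\Sigma},\bar v_{\Sigma}]]$, with the anti-involution $(Yz^{k})^{\#}=(-1)^{k}Y^{*}z^{-k}$, extended to forms by conjugation. Let $g$ be a datum and put $G_{0}=g|_{M}$. Then $\Omega_{0}=\Omega_{G_{0}}$ is a flat form on $M$, and direct substitution gives
\[
dG_{0}=G_{0}\Omega_{0}+\Omega_{0}^{\#}G_{0}.
\]
By flatness there is a unique $L\in\cB[z^{-1}][[v_{\Sigma}]]$ with $L|_{M}=1$ and $\partial_{i}L=L(g^{-1}\partial_{i}g+z^{-1}\tC_{i})$ for $i\in\Sigma$. Its coefficient of $z^{0}$ is $G_{0}^{-1}g$. The form $L\Omega_{g}L^{-1}-dL\,L^{-1}$ is flat and has no $dv_{\Sigma}$ components. Hence it is independent of $v_{\Sigma}$, and equals $\Omega_{0}$. It follows that $\Psi=L^{\#}G_{0}L$ satisfies
\begin{equation}\label{Psi}
\Psi^{\#}=\Psi,\qquad d\Psi=\Psi\Omega_{g}+\Omega_{g}^{\#}\Psi .
\end{equation}

There is a unique factorization $\Psi=B_{-}GB$ in which $G$ is independent of $z$, $B-1$ contains only positive powers of $z$, $B_{-}-1$ only negative powers, and $B=B_{-}=1$ on $M$. Indeed, for the terms of degree $m\geq1$ in $v_{\Sigma},\bar v_{\Sigma}$ the equation says that $B_{-}^{(m)}G_{0}+G^{(m)}+G_{0}B^{(m)}$ equals an expression in $\Psi$ and the terms of lower degree, and we separate the powers of $z$. Uniqueness and \eqref{Psi} give $B_{-}=B^{\#}$ and $G^{*}=G$. On $\{\bar v_{\Sigma}=0\}$ we have $\Psi=G_{0}L$, which has no positive powers of $z$, so $B=1$ and $G=g$ there.

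The form $\Theta=B\Omega_{g}B^{-1}-dB\,B^{-1}$ is flat, and \eqref{Psi} becomes $dG=G\Theta+\Theta^{\#}G$. Since $B=1+O(z)$, we can write $\Theta^{1,0}=z^{-1}\tC+\Theta'$, where $\Theta'$ has only non-negative powers of $z$, while $\Theta^{0,1}$ has only positive powers. In the identity
\[
\partial G=G\Theta'+z^{-1}G\tC+(\Theta^{0,1})^{\#}G
\]
the non-negative powers give $\Theta'=G^{-1}\partial G$ and the negative powers give $\Theta^{0,1}=zG^{-1}\tC^{*}G$. Thus $\Omega_{G}=\Theta$ is flat.

\emph{Reality.} If $\tC^{T}=\tC$, then $G_{1}=(G^{T})^{-1}$ satisfies $\Omega_{G_{1}}(z)=-\Omega_{G}(-z)^{T}$. So $G_{1}$ is a solution, with datum $(g^{T})^{-1}$. By injectivity, $G_{1}=G$ if and only if $g^{T}g=1$.
\end{proof}

\begin{rem}\label{dual}
We shall use uniqueness statements infinitesimally. Their proofs, above and in Lemma \ref{unique}, remain valid over $\cB[\delta]/(\delta^{2})$ with $\delta$ real. Let $Z$ be a holomorphic vector field which is affine in the coordinates $v$, with linear part $J\in\cB$, and suppose that $\Lie_{Z}(\star)=\kappa\star$ with $\kappa\in i\mathbb{R}$. If $G$ is a solution, then its infinitesimal pull-back
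\begin{equation}\label{variation}
G+\delta\big(Z(G)+GJ+\bar Z(G)+J^{*}G\big)
\end{equation}
is a solution for the Higgs field $(1+\delta\kappa)\tC$. A phase does not affect \eqref{tt}, so it is also a solution for $\tC$.
\end{rem}

\subsection{The lift}

For $f\in C^{\infty}(M)$ we use the Taylor expansion in the holomorphic directions only:
\[
f^{\flat}=\sum_{I}\frac{1}{I!}(\partial^{I}f)(v_{0})\,\big(v(x)-v_{0}\big)^{I}\in C^{\infty}(M)[x][[v_{+}]].
\]
Applied entrywise, this sends $N\times N$ matrices to elements of $\cB[[v_{+}]]$.

\begin{thm}\label{lift}
Let $h$ solve \eqref{tt} on $M$ and let $b$ be admissible. There is a unique solution $G$ on $M^{\infty}$ with $G|_{\bar v_{+}=0}=h^{\flat}$. Along $M$ the corresponding metric is $h\otimes b$.
\end{thm}

\begin{proof}
The map $f\mapsto f^{\flat}$ is an algebra homomorphism, it fixes antiholomorphic functions, and
\[
\frac{\partial f^{\flat}}{\partial v_{k}^{\alpha}}=\frac{x^{k}}{k!}(\partial_{\alpha}f)^{\flat}\quad(k\geq0),\qquad
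\frac{\partial f^{\flat}}{\partial\bar v_{0}^{\alpha}}=(\bar\partial_{\alpha}f)^{\flat}.
\]
Extend it to forms by $(dt_{0}^{\alpha})^{\flat}=dv^{\alpha}(x)$ and $(d\bar t_{0}^{\alpha})^{\flat}=d\bar v_{0}^{\alpha}$. It then commutes with $\partial$ and $\bar\partial$, and $C^{\flat}=\tC$, $(C^{*})^{\flat}=C^{*}$. Hence $g=h^{\flat}$ satisfies $\Omega_{g}=(\Omega_{h})^{\flat}$, which is flat. Also $g|_{M}=h\otimes1$. Now apply Theorem \ref{goursat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $b=b_{0}$ in Theorem \ref{lift}. By Lemma \ref{frame} and \eqref{DSlift}, the resulting metric $\tilde h$ equals $\hat h$ along $M$.

If $\Lie_{e}h=0$, then $h$, and hence $g=h^{\flat}$, is independent of $v_{0}^{1}$ and $\bar v_{0}^{1}$. Apply Remark \ref{dual} with $Z=\cS=\partial/\partial v_{0}^{1}$ and with $Z=i\cS$. The solution \eqref{variation} has the same datum as $G$, so it equals $G$. Thus $\Lie_{\cS}\tilde h=0$.

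Now take $Z=i\chi$. By \eqref{euler} the linear part of $\chi$ is $\Lambda-\nu$, where $\nu=x\partial_{x}$ is a real diagonal matrix in our frame. On $\{\bar v_{+}=0\}$ we have $\chi(G)=(Eh)^{\flat}-[\nu,g]$ and $\bar\chi(G)=(\bar Eh)^{\flat}$. The matrix of $\Lie_{\chi-\bar\chi}\tilde h$ there is
\[
(Eh)^{\flat}-[\nu,g]+g(\Lambda-\nu)-(\bar Eh)^{\flat}-(\Lambda^{*}-\nu)g=(\Lie_{E-\bar E}h)^{\flat}.
\]
If this vanishes, Remark \ref{dual} gives $\Lie_{\chi-\bar\chi}\tilde h=0$.
\end{proof}

\begin{rem}\label{limit}
For $s>0$ take the form $b$ for which the $s^{-n}x^{n}/n!$ are orthonormal. This multiplies the matrix of $x$ by $s$. The coefficients of $\tC$, $g$ and $G$ are then polynomials in $s$, since the recursions invert only $G|_{M}=h\otimes1$. At $s=0$ we get $\tC=C_{\alpha}(u)du^{\alpha}\otimes1$ and $G=h(u)\otimes1$. These are the matrices of $\hat C$ and $\hat h$ in the frame $T^{n}\gamma_{\alpha}$. So the lift of \cite{DS} is the limit $s\to0$ of ours.
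\end{rem}

\begin{ex}
Suppose that $\Lie_{e}h=0$ and put $e_{n}=x^{n}/n!$. Over $M^{+}$ the metric of Theorem \ref{main1} is
\[
\tilde h(\gamma\otimes e_{m},\gamma'\otimes e_{n})=\delta_{mn}\,(1+|y|^{2})^{-2n-1}\,h(\gamma,\gamma').
\]
Indeed, this has the right datum. The mixed equations between $y$ and $M$ are trivial. Since $xe_{n}=(n+1)e_{n+1}$ and $x^{\dagger}e_{n}=n(1+|y|^{2})^{-2}e_{n-1}$, both $\bar\partial_{y}\Gamma_{y}$ and $[x,x^{\dagger}]$ act on $e_{n}$ as $-(2n+1)(1+|y|^{2})^{-2}$. In particular the curvature in the dilaton direction is non-zero.
\end{ex}

\section{The lifted harmonic Frobenius structure}\label{harmonic}

The metric $h\otimes b_{0}$ cannot be used in Theorem \ref{main2}. A compatible real structure would give $x^{\dagger}=\tilde kx\tilde k$, whereas $x$ is injective and its $b_{0}$-adjoint annihilates the constants. We therefore take $b=b_{\mu}$, for which the lift has a closed form.

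\begin{proof}[Proof of Theorem \ref{main2}]
In the coordinates $v$ the metric $\tilde\eta$ is constant, and it is the identity matrix in our frame. So it is non-degenerate and flat, and the unit $\cS$ is a flat field. The tensor $\tilde\eta(\cdot\star\cdot,\cdot)$ is the third derivative of $\int F(v(x))\,d\mu(x)$. By \eqref{euler}, $\cE$ is affine with linear part $\Lambda\otimes1$. Hence $\Lie_{\cE}\tilde\eta=(2-d)\tilde\eta$, and $\Lie_{\cE}(\star)=\star$ by Theorem \ref{thm-product}. Thus $M^{\infty}$ is a Frobenius manifold.

For $f\in C^{\infty}(M)$ let $f^{\sharp}$ be the full Taylor expansion of $f(v(x))$ about $v_{0}$, with $x$ treated as real. Extend this to matrix-valued forms as a pull-back. It commutes with products, $\partial$ and $\bar\partial$. Since $x=x^{*}=x^{T}$, it also commutes with $*$ and with transposition, and $C^{\sharp}=\tC$. Hence for any solution $h$ on $M$ the matrix $G=h^{\sharp}$ is Hermitian and $\Omega_{G}=(\Omega_{h})^{\sharp}$ is flat. Explicitly,
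\begin{equation}\label{integral}
\tilde h(W,W')=\int h_{v(x)}(W_{x},W'_{x})\,d\mu(x).
\end{equation}
This is the solution of Theorem \ref{lift} for $b_{\mu}$, as it has the same datum. It is real, or positive definite, when $h$ is.

If $M$ is harmonic with potential $A$, put $\tilde A=A^{\sharp}$. It is symmetric, and $\tilde A^{\dagger}=(A^{\dagger})^{\sharp}$. Applying $\sharp$ to the two equations of Definition \ref{def-cv} 2) gives the same equations on $M^{\infty}$. Finally $\tC_{\cE}=(C_{E})^{\sharp}+x$, and $x$ commutes with $\tilde A^{\dagger}$. So
\[
\tilde\nabla\cE-[\tilde A^{\dagger},\tC_{\cE}]=\big(\nabla E-[A^{\dagger},C_{E}]\big)^{\sharp},
\]
which is self-adjoint.
\end{proof}

\begin{rem}\label{conv}
Suppose that $\mu$ has compact support $K$, and keep only the couplings $t_{0},\ldots,t_{n}$, with $n$ arbitrary. By \cite{DW}, $u$ satisfies an equation $u=t_{0}+\sum_{k=1}^{n}t^{\alpha}_{k}R_{k,\alpha}(u)$ with $R_{k,\alpha}$ holomorphic on $M$. So $u$ converges near $M$, by the implicit function theorem. Moreover $v(x)=e^{x\cN}u$ is $u$ evaluated at the couplings $\sum_{j}t_{k+j}x^{j}/j!$. Hence, on a neighbourhood of $M$, $v(x)$ is a holomorphic map to $M$ for every $x\in K$. There $h(v(x))$, $A(v(x))$ and $\tC$ are smooth families of bounded multiplication operators on $H\otimes L^{2}(\mu)$, and the identities of the proof hold for each $x$. Thus \eqref{integral} is an actual solution on this Hilbert bundle, positive definite at every point if $h$ is.
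\end{rem}

\section{Reconstruction of all solutions}\label{all}

\subsection{Extension from $M^{+}$}

In view of Theorem \ref{goursat}, parts i) and ii) of Theorem \ref{main3} are statements about characteristic data. If $f$ is a holomorphic vector field equal to $\cS$ along $M^{+}$, then $\tC_{f}$ is a holomorphic automorphism of the Higgs bundle. So $\tC_{f}^{*}G\tC_{f}$ is a solution whenever $G$ is; it agrees with $G$ over $M^{+}$, and its datum is $g\tC_{f}$. The two parts therefore follow from Lemmas \ref{extend} and \ref{unique} below.

For any invertible $g\in\cB[[v_{\Sigma}]]$ put $\Gamma_{i}=g^{-1}\partial_{i}g$ and $K_{\alpha}=g^{-1}C_{\alpha}^{*}g$, where $i,j$ run over all the holomorphic coordinates of $M_{\Sigma}$. Since $d\tC=0$, the curvature of $\Omega_{g}$ has components
\begin{equation}\label{curv}
F_{ij}=z^{-1}\big([\Gamma_{i},\tC_{j}]-[\Gamma_{j},\tC_{i}]\big),\qquad
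F_{i\bar\alpha}=-\bar\partial_{\alpha}\Gamma_{i}+[\tC_{i},K_{\alpha}],
\end{equation}
together with $F_{\bar\alpha\bar\beta}$. Introduce a parameter $\epsilon$ with $\epsilon^{2}=0$ and put $Y_{i}=\tC_{i}+\epsilon\Gamma_{i}$. Then \eqref{curv} takes the form
\begin{equation}\label{comm}
[Y_{i},Y_{j}]=\epsilon zF_{ij},\qquad [\bar\partial_{\alpha}+\epsilon K_{\alpha},Y_{i}]=-\epsilon F_{i\bar\alpha}.
\end{equation}

\begin{lem}\label{extend}
Every characteristic datum over $M^{+}$ extends to $M^{\infty}$. If $b=b_{\mu}$, an orthogonal datum has an orthogonal extension.
\end{lem}

\begin{proof}
Each monomial involves finitely many variables, so it suffices to add the descendant coordinates one at a time. Suppose that a datum is given over $M_{\Sigma}$, with $y\in\Sigma$, and let $s=v_{k}^{\beta}$ be a new coordinate. We extend $g$ by requiring
\begin{equation}\label{evolution}
Y_{s}=\frac{1}{k!}\,Y_{y}^{\,k}\,Y_{\beta},
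\end{equation}
where the subscript $\beta$ refers to $v_{0}^{\beta}$. At $\epsilon=0$ this is \eqref{generate}. The coefficient of $\epsilon$ expresses $g^{-1}\partial_{s}g$ in terms of $g$, $\partial_{y}g$ and $\partial_{\beta}g$. So there is a unique solution in power series in $s$ with the given value at $s=0$.

Let $a,a'$ run over the old variables, including the $\bar v_{0}^{\alpha}$. We show by induction on $m$ that $F_{aa'}\equiv0$ modulo $s^{m}$. This holds for $m=1$. Assume it for $m$. By \eqref{comm}, modulo $s^{m}$ both $Y_{y}$ and $Y_{\beta}$ commute with all the old $Y_{i}$ and with all $\bar\partial_{\alpha}+\epsilon K_{\alpha}$. By \eqref{evolution} so does $Y_{s}$. Thus $F_{sa}\equiv0$ modulo $s^{m}$ for every $a$. With $\DD$ the covariant derivative of $\Omega_{g}$ on endomorphisms, the Bianchi identity gives
\[
\DD_{s}F_{aa'}=\DD_{a}F_{sa'}-\DD_{a'}F_{sa}\equiv0\pmod{s^{m}}.
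\]
Hence $\partial_{s}F_{aa'}\equiv0$ modulo $s^{m}$, and $F_{aa'}\equiv0$ modulo $s^{m+1}$. So all the $F_{aa'}$ and $F_{sa}$ vanish, and $g$ is a datum.

Suppose now that $b=b_{\mu}$ and $g^{T}g\equiv1$ modulo $s^{m}$, $m\geq1$. Then $\Gamma_{y}$ and $\Gamma_{\beta}$ are skew-symmetric modulo $s^{m}$. So the anti-automorphism $Y+\epsilon Y'\mapsto Y^{T}-\epsilon (Y')^{T}$ fixes $Y_{y}$ and $Y_{\beta}$ modulo $s^{m}$. As these commute, it also fixes $Y_{s}$, that is, $\Gamma_{s}$ is skew-symmetric modulo $s^{m}$. Then $\partial_{s}(g^{T}g)\equiv0$ modulo $s^{m}$, and $g^{T}g\equiv 1$ modulo $s^{m+1}$. Orthogonality follows by induction.
\end{proof}

\begin{lem}\label{unique}
If two data $g,g'$ on $M^{\infty}$ agree over $M^{+}$, then $g'=g\tC_{f}$ for a holomorphic vector field $f$ equal to $\cS$ along $M^{+}$. If $b=b_{\mu}$ and both are orthogonal, then $g'=g$.
\end{lem}

\begin{proof}
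Let $s$ run over the descendant coordinates other than $y$, and let $I^{m}$ denote the series whose monomials all have degree at least $m$ in these. Suppose that $g'\equiv g$ modulo $I^{m}$, $m\geq1$. Write $g'\equiv g(1+\phi)$ modulo $I^{m+1}$, with $\phi$ homogeneous of degree $m$. Modulo $I^{m}$ we have
\[
\Gamma'_{s}\equiv\Gamma_{s}+\partial_{s}\phi,\qquad\Gamma'_{\alpha}\equiv\Gamma_{\alpha},\qquad\Gamma'_{y}\equiv\Gamma_{y},\qquad K'_{\alpha}\equiv K_{\alpha}.
\]
Subtract the equations $F_{s\alpha}=F_{sy}=F_{s\bar\alpha}=0$ for $g$ from those for $g'$, and use $\tC_{\alpha}\equiv C_{\alpha}(v_{0})$ modulo $I^{1}$. We find that $\partial_{s}\phi$ is holomorphic and commutes with $x$ and with all $C_{\alpha}(v_{0})$. Since $m\phi=\sum_{s} s\,\partial_{s}\phi$, the same is true of $\phi$.

These operators generate the unital algebra $(H[x],\bullet_{v_{0}})$, so $\phi$ is multiplication in this algebra by $W=\phi(e)$. Thus $W$ is a holomorphic vector field with coefficients in $I^{m}$, and $g'\equiv g\tC_{\cS+W}$ modulo $I^{m+1}$. Replace $g$ by the datum $g\tC_{\cS+W}$ and continue. The product of the fields $\cS+W$ converges to the required $f$.

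In the orthogonal case $\phi$ is skew-symmetric. It is also symmetric, being a multiplication operator. So $\phi=0$ at every step.
\end{proof}

\subsection{CV-structures}

Let $b=b_{\mu}$ and $\cU=\tC_{\cE}=C_{E}(v(x))+x$. The constant matrix $\cV=\Lambda-(2-d)/2$ is skew-symmetric. The identities $dC=0$ and $\Lie_{E}(\bullet)=\bullet$ give $d(C_{E})=C+[\cV,C]$ on $M$, and hence
\begin{equation}\label{dU}
d\cU=\tC+[\cV,\tC].
\end{equation}
By \eqref{euler}, $\cE$ is tangent to $M^{+}$, where it equals $E+(1+y)\partial_{y}$. Call a solution \emph{homogeneous} if
\begin{equation}\label{homog}
\cE(G)+G\cV=\bar\cE(G)+\cV^{*}G .
\end{equation}

The following three lemmas reduce Theorem \ref{main3} iii) to part ii). The first identifies CV-structures with homogeneous real solutions, the second passes from $M^{\infty}$ to $M^{+}$, and the third from $M^{+}$ to $M$.

\begin{lem}\label{cv-homog}
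Over $M^{\infty}$ or $M^{+}$, a real solution $G$ is part of a CV-structure if and only if it is homogeneous. In that case $\cQ=\Gamma_{\cE}+\cV$.
\end{lem}

\begin{proof}
The matrix $\cQ_{1}=\Gamma_{\cE}+\cV$ is skew-symmetric. It satisfies the first equation \eqref{cv}, by \eqref{dU} and the relation $[\Gamma_{X},\tC_{\cE}]=[\Gamma_{\cE},\tC_{X}]$. If $\cQ$ is another skew-symmetric solution, then $\cQ-\cQ_{1}$ commutes with $\tC_{y}$ and the $\tC_{\alpha}$. So it is a multiplication operator, hence symmetric, hence zero. Now \eqref{homog} says exactly that $G\cQ_{1}$ is Hermitian, that is, $\cQ_{1}^{\dagger}=\cQ_{1}$. When this holds, the second equation \eqref{cv} is the adjoint of $\bar X(\cQ_{1})=[\cU,(\tC_{X})^{\dagger}]$, which is a component of \eqref{tt}.
\end{proof}

\begin{lem}
A real solution on $M^{\infty}$ is homogeneous if and only if its restriction to $M^{+}$ is.
\end{lem}

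\begin{proof}
One direction is clear. For the other, apply Remark \ref{dual} with $Z=i\cE$. Since $\Lambda-\cV$ is a real scalar, the solution \eqref{variation} is
\[
(1+i\delta\cV)^{*}\big(G+\delta(Z+\bar Z)G\big)(1+i\delta\cV).
\]
All three factors are orthogonal, so it is real. By assumption it agrees with $G$ over $M^{+}$. Lemma \ref{unique} and Theorem \ref{goursat} show that it equals $G$, which is \eqref{homog}.
\end{proof}

\begin{lem}
Restriction is a bijection from CV-structures over $M^{+}$ to CV-structures over $M$, the latter taken on $T^{1,0}M\otimes\C[x]$ with Higgs field $C\otimes1$ and endomorphism $\cU_{0}=C_{E}+x$.
\end{lem}

\begin{proof}
Use the flow of $\cE$ to introduce formal coordinates $(m,w)$ on $M^{+}$, with $v_{0}=\exp(wE)(m)$ and $y=e^{w}-1$, so that $\cE=\partial_{w}$. Change the frame by the orthogonal matrix $e^{w\cV}$. By \eqref{dU} the new Higgs matrix $C'=e^{-w\cV}\tC e^{w\cV}$ satisfies $\Lie_{\partial_{w}}C'=C'$, so
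\[
C'=e^{w}(C+\cU_{0}\,dw),
\]
with $C$ and $\cU_{0}$ depending only on $m$. In this frame \eqref{homog} says that the metric $G$ depends on $w,\bar w$ only through $r=w+\bar w$. Moreover $\cQ=G^{-1}\dot G$, the dot denoting $\partial_{r}$. The component $F_{w\bar w}=0$ of the flatness of $\Omega_{G}$ is the ordinary differential equation
\begin{equation}\label{ode}
\ddot G-\dot GG^{-1}\dot G=e^{r}\big(G\cU_{0}G^{-1}\cU_{0}^{*}G-\cU_{0}^{*}G\cU_{0}\big).
\end{equation}
It has a unique power series solution with given $G$ and $\cQ$ at $r=0$. This proves injectivity.

Conversely, take a CV-structure over $M$ as initial value. The matrices $G^{*}$ and $(G^{T})^{-1}$ also solve \eqref{ode}, with the same initial values. So $G$ is Hermitian and orthogonal. For a holomorphic coordinate field $X$ on $M$ we have $F_{Xw}=z^{-1}e^{w}p$ and $F_{X\bar w}=q$, where
\[
p=D_{X}\cU_{0}+[C_{X},\cQ]-C_{X},\qquad q=-D_{X}\cQ+e^{r}[C_{X},\cU_{0}^{\dagger}].
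\]
Both vanish at $r=0$, by \eqref{cv}. As $F_{w\bar w}=0$, the Bianchi identity gives $\DD_{\bar w}F_{Xw}=\DD_{w}F_{X\bar w}$. Its coefficients of $z^{-1}$ and $z^{0}$ are
\[
\dot p=[\cU_{0},q],\qquad \dot q+[\cQ,q]=e^{r}[\cU_{0}^{\dagger},p].
\]
This system is linear and homogeneous, so $p=q=0$. Taking adjoints, all curvature components which involve $w$ or $\bar w$ vanish. By the Bianchi identity again, the components along $M$ are annihilated by $\DD_{w}$ and $\DD_{\bar w}$. They vanish at $w=0$, hence identically. So $G$ is a homogeneous real solution, and Lemma \ref{cv-homog} applies.
\end{proof}

This completes the proof of Theorem \ref{main3}.

\begin{ex}\label{gravity}
For pure gravity, $N=1$, the classification is explicit. Over $M$ the Higgs field is scalar and $\cU_{0}=t_{0}+x$. The first equation \eqref{cv} says $[\Gamma,x]=0$. So $\Gamma$ is a multiplication operator, and being skew-symmetric it vanishes. Hence $G$ is constant, and so is $\cQ$ by the second equation and self-adjointness. Therefore the CV-structures on $M^{\infty}$ correspond bijectively to the pairs $(G_{0},\cQ_{0})$ of constant matrices in $\cB$ with
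\[
G_{0}^{*}=G_{0},\qquad G_{0}^{T}G_{0}=1,\qquad\cQ_{0}^{T}=-\cQ_{0},\qquad(G_{0}\cQ_{0})^{*}=G_{0}\cQ_{0}.
\]
The lift of $h=1$ corresponds to $(1,0)$. The pairs $(1,\cQ_{0})$ with $\cQ_{0}\neq0$ give distinct positive definite real solutions which agree with it along $M$, and which are therefore not lifts.

The same happens for every $N$. If $(h,\cQ)$ is a CV-structure on $T^{1,0}M$ with $\cU=C_{E}$, then each pair as above gives a CV-structure $(h\otimes G_{0},\cQ\otimes1+1\otimes\cQ_{0})$ over $M$, and hence one on $M^{\infty}$.
\end{ex}

\section{Discussion}\label{discussion}

The question whether all solutions come from $M$ was raised in \cite{DS} for the Higgs field $\hat C$. In the coordinates $v$ it has a short answer. In the frame $T^{n}\gamma_{\alpha}$ we have $\hat C=C_{\alpha}(v_{0})dv_{0}^{\alpha}\otimes1$. Let $G\in\cB[[v_{+},\bar v_{+}]]$ be a solution in this frame. For a descendant coordinate $i$, the equations \eqref{tt} say that $\Gamma_{i}$ is holomorphic and commutes with $\hat C$. So the solution $Y$ of $\partial_{i}Y=Y\Gamma_{i}$, $Y|_{M}=1$, is a holomorphic automorphism of the Higgs bundle. The Hermitian matrix $(Y^{*})^{-1}GY^{-1}$ is independent of $v_{+}$, hence also of $\bar v_{+}$, and so
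\[
G=Y^{*}\,u^{*}(G|_{M})\,Y.
\]
Thus every solution for $\hat C$ is, up to such an automorphism, the pull-back of a solution of infinite rank over $M$. A change of Higgs field is needed if the geometry is to depend on the descendants other than through $u$.

Some problems remain. Apart from Remark \ref{conv}, we have not proved convergence in the descendant variables. For the metric of Theorem \ref{main1} the operator $x$ is unbounded, and we do not know in what sense the series can be summed. Theorem \ref{main3} reduces the equations to a base of finite dimension, but the bundle there still has infinite rank, and we have listed the CV-structures explicitly only for $N=1$. Finally, the description of Hermitian structures in terms of Givental's Lagrangian cone, also proposed in \cite{DS}, is not addressed here.

\end{document}
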